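\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\operatorname{Pr}}
\newcommand{\Hil}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\Cv}{\mathcal C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\fh}{\widehat f}
\newcommand{\ft}{\widetilde f}
\newcommand{\tr}{\operatorname{tr}}

\title{Minimax rates for sparse additive models over kernel classes:\\ arbitrary designs and all sparsity levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating a sum of $s$ univariate functions, chosen among $d$ coordinates and each lying in the unit ball of a reproducing kernel Hilbert space with bounded kernel. For independent covariates, Raskutti, Wainwright and Yu gave the squared $L^2(P)$ rate $s\nu_n^2+s\log d/n$, where $\nu_n^2$ is the univariate rate. We show that with no assumption on the dependence between covariates, the rate $s\nu_n^2+s^2\log(ed/s)/n$ is attainable. For regular kernels, including Sobolev kernels, it is optimal up to constants whenever it is non-trivial. For independent covariates, we determine the minimax risk for every bounded kernel and every $(n,d,s)$, up to constant factors in the risk and in the sample size. The answer contains two further regimes, in which the classical rate fails. When $s\log(ed/s)$ is at most a small multiple of $n$, a convex program attains this risk, and it remains optimal for a class of dependent designs that includes well-conditioned Gaussian copulas.
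\end{abstract}

\section{Introduction}

Regression in $d$ variables from $n\ll d$ samples is feasible only under structural assumptions. One that combines sparsity with non-parametric flexibility is the sparse additive model
\[
f^*(x)=\sum_{j\in S^*}f_j^*(x_j),\qquad |S^*|\le s,
\]
in which both the set $S^*$ and the univariate components are unknown~\cite{LZ,MGB,RLLW,KY}.

A benchmark for this problem is due to Raskutti, Wainwright and Yu~\cite{RWY}, abbreviated RWY. They take the components in the unit ball of a reproducing kernel Hilbert space (RKHS) and the covariates independent. Their main theorem bounds the squared $L^2(P)$ error of a convex program by a multiple of $s\nu_n^2+s\log d/n$. They also prove lower bounds with $\log(d/s)$ in place of $\log d$ for two families of kernels, and they ask what happens for correlated covariates. Later upper bounds replace independence by incoherence or compatibility conditions, together with restrictions on the growth of $s$~\cite{SS,TZ}. We make three contributions, in which we write
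\[
L:=\log(ed/s).
\]

The first is to remove all assumptions on the dependence. Theorem~\ref{ThmFree} gives an estimator with error of order $s\nu_n^2+s^2L/n$ under every design, and Theorem~\ref{ThmLow} gives a matching lower bound for regular kernels. Thus the worst dependence leaves the smoothing term unchanged and multiplies the selection term by $s$. The estimator denoises each response by least squares and passes the result to an online algorithm.

The second concerns convex programming. Theorem~\ref{ThmCvx} shows that a second-order cone program attains the minimax risk, with the sharp factor $L$, whenever $sL\le c_0n$. It applies to every bounded kernel, and to all designs satisfying a second and fourth moment condition.

The third is a formula for the minimax risk under independence that holds for all $(n,d,s)$ and all bounded kernels (Theorem~\ref{ThmAll}). For smoothness $\alpha$, it reveals a term $s(s/n)^{2\alpha}$ that is absent from the RWY rate, and exponential growth in $sL/n$ once this ratio exceeds one.

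Section~\ref{SecBack} sets up the problem. Section~\ref{SecMain} states the results and compares them with earlier work. Section~\ref{SecProofs} contains the proofs, with technical lemmas in the appendices, and Section~\ref{SecDisc} lists what remains open.

\section{Background and problem set-up}\label{SecBack}

\subsection{Reproducing kernel Hilbert spaces}

Let $Q$ be a probability measure on a space $\mathcal X$. Let $\Hil$ be a separable RKHS of functions with mean zero under $Q$, whose kernel is measurable and satisfies $K(x,x)\le1$. Then $\|g\|_\infty\le\|g\|_\Hil$. The kernel operator has eigenvalues $\mu_1\ge\mu_2\ge\cdots\ge0$, and we assume $\mu_1>0$. The eigenfunctions $\phi_k$ with $\mu_k>0$ are orthonormal in $L^2(Q)$, and the functions $\sqrt{\mu_k}\phi_k$ are orthonormal in $\Hil$. In particular $\sum_k\mu_k\phi_k(x)^2\le1$. Let $\Hil_m$ be the span of these eigenfunctions with $k\le m$, and let $\Pi_m$ be the projection onto it, so that $\|g-\Pi_mg\|_2^2\le\mu_{m+1}\|g\|_\Hil^2$.

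With $\tau_m:=\sum_{k>m}\mu_k$, define
\[
\nu_n^2:=\min_{m\ge0}\Big\{\frac mn+\sqrt{\frac{\tau_m}n}\Big\},
\qquad
\omega_n:=\min_{m\ge0}\Big\{\frac mn+\mu_{m+1}\Big\}.
\]
Since $\sum_k\min\{t^2,\mu_k\}=\min_m\{mt^2+\tau_m\}$, the first quantity agrees up to constants with the critical rate of RWY. The inequality $\mu_{m+k}\le\tau_m/k$ gives $\omega_n\le2\nu_n^2$, and clearly $\omega_n\ge\mu_1/n$.

Call the kernel \emph{regular} if $\tau_m\le Am\mu_m$ for some $A$ and all $m\ge1$. In that case $\nu_n^2\le(1+\sqrt A)(\omega_n+1/n)$, so $\nu_n^2\asymp\omega_n$. Finite-rank kernels are regular. So are kernels with $\mu_k\asymp k^{-2\alpha}$, $\alpha>1/2$, for which $\nu_n^2\asymp n^{-2\alpha/(2\alpha+1)}$.

\subsection{Sparse additive models}

We identify $f=\sum_{j=1}^df_j(x_j)$ with $(f_1,\dots,f_d)\in\Hil^d$, and write
\[
\|f\|_{\Hil,p}:=\Big(\sum_j\|f_j\|_\Hil^p\Big)^{1/p},\qquad
\|f\|_{2,p}:=\Big(\sum_j\|f_j\|_{L^2(Q)}^p\Big)^{1/p}.
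\]
For $1\le s\le d$, let $\F$ consist of all $f$ with at most $s$ non-zero components, each of Hilbert norm at most one. It is contained in the convex set
\[
\Cv:=\{f:\ \max_j\|f_j\|_\Hil\le1,\ \|f\|_{\Hil,1}\le s\}.
\]
Every $f\in\Cv$ satisfies $\|f\|_\infty\le s$ and $\|f\|_{2,2}^2\le s\mu_1$.

A \emph{design} is any distribution $P$ on $\mathcal X^d$ with all marginals equal to $Q$. We observe
\[
y_i=f^*(x_i)+w_i,\qquad i=1,\dots,n,
\]
where $f^*\in\F$, and the $x_i\sim P$ and $w_i\sim N(0,1)$ are all independent. We write $\|\cdot\|_2$ for the $L^2(P)$ norm, $P_n$ for the sample average, and $\|g\|_t^2:=t^{-1}\sum_{i\le t}g(x_i)^2$ for the empirical norm on the first $t$ points ($t$ is always a symbol, so no confusion with $\|\cdot\|_2$ arises). The minimax risk is
\[
\MM(P):=\inf_{\fh}\sup_{f^*\in\F}\E\|\fh-f^*\|_2^2,
\]
where the estimator may depend on $P$. Constants $c,C$ are universal unless stated otherwise, and may change from line to line.

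RWY also allow an unknown intercept. This affects our upper bounds only through constants. Indeed, the half-differences $(y_{2i}-y_{2i-1})/2$ follow a model of the above form on $\mathcal X^2$ with no intercept, with eigenvalues $\mu_k/2$, and with noise variance $1/2$, which can be raised to one by adding noise.

\section{Main results and their consequences}\label{SecMain}

\subsection{An estimator for arbitrary designs}

Let $I:=\{t:n/2<t\le n\}$. The estimator has two steps.

\paragraph{Denoising.} For $t\in I$, let $\ft_t$ minimize $\sum_{i\le t}(y_i-f(x_i))^2$ over $\F$. Break ties by taking the first optimal support of size $s$ in a fixed order, and then the smallest norm $\|\cdot\|_{\Hil,2}$. Thus $\ft_t$ is a symmetric function of the first $t$ observations. Set $z_t:=\ft_t(x_t)$.

\paragraph{Online fitting.} Put $p:=1+1/L$, $q:=1+L$ and $\eta:=1/(Ld^{2/q})$. Let $k_t:=(K(\cdot,x_{tj}))_{j\le d}\in\Hil^d$. Starting from $v_t=0$ at the first $t\in I$, compute
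\begin{equation}\label{EqAlg}
g_t:=\arg\max_{g\in\Cv}\Big\{\langle g,v_t\rangle-\tfrac12\|g\|_{\Hil,p}^2\Big\},
\qquad v_{t+1}:=v_t+\eta\,(z_t-g_t(x_t))\,k_t,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the inner product of $\Hil^d$. The estimate is $\fh:=|I|^{-1}\sum_{t\in I}g_t$.

This procedure uses $K$ and $s$, but not $P$, $Q$ or the eigenvalues. Each step of~\eqref{EqAlg} is a $d$-dimensional convex program, whereas the denoising step searches over supports.

\subsection{Upper bound}

\begin{theorem}\label{ThmFree}
For every design $P$, every $f^*\in\F$ and every $u\ge0$, the estimator above satisfies
\[
\Prob\Big[\|\fh-f^*\|_2^2>C\Big\{s\nu_n^2+\frac{s^2(L+u)}n\Big\}\Big]\le3e^{-u}.
\]
\end{theorem}

\paragraph{Remarks.} First, if $sL\le n\nu_n^2$, the bound is of order $s\nu_n^2$. In this range the RWY rate holds with the independence assumption simply deleted.

Second, the main difficulty is that functions in $\F$ can be as large as $s$. Standard aggregation over the $\binom ds$ supports therefore costs $s^2\cdot sL/n$, which is too much by a factor of $s$.

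Finally, the proof does not use that the coordinates share a kernel or a marginal. In general, one replaces $\tau_m$ by its maximum over the coordinates.

\subsection{Minimax lower bounds}

\begin{theorem}\label{ThmLow}
For all $(Q,K)$ and all $(n,d,s)$,
\[
\sup_P\MM(P)\ge c\Big\{s\omega_n+\mu_1s^2\min\Big(1,\frac Ln\Big)\Big\}.
\]
\end{theorem}

The error of any estimate in $\Cv$ is at most $4s^2$. Integrating the tail bound of Theorem~\ref{ThmFree} therefore gives the following.

\begin{corollary}\label{CorFree}
For a regular kernel and all $(n,d,s)$,
\[
\sup_P\MM(P)\asymp s\nu_n^2+s^2\min\Big(1,\frac{\log(ed/s)}n\Big),
\]
with constants depending only on $A$ and $\mu_1$.
\end{corollary}

For $\mu_k\asymp k^{-2\alpha}$ and $L\le n$, it follows that the rate $sn^{-2\alpha/(2\alpha+1)}+sL/n$ holds for all designs if and only if $s\lesssim1+n^{1/(2\alpha+1)}/L$.

\subsection{A convex program under moment conditions}

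We say that $P$ satisfies \emph{condition (A)} with constant $\kappa\in(0,1]$ if, for all $g\in\Hil^d$ with $\max_j\|g_j\|_\Hil\le2$,
\begin{gather}
\kappa\|g\|_{2,2}^2\le\|g\|_2^2\le\kappa^{-1}\|g\|_{2,2}^2,\tag{A1}\\
\kappa\,\E g(x)^4\le\|g\|_2^4+\|g\|_2^2.\tag{A2}
\end{gather}
The product design $Q^d$ satisfies (A) with $\kappa=1/4$, because there $\E g^4\le3\|g\|_2^4+\sum_j\E g_j^4$ and $\|g_j\|_\infty\le2$. A Gaussian copula design whose correlation matrix has spectrum in $[1/b,b]$ satisfies (A) with $\kappa$ depending only on $b$; see Appendix~\ref{AppEx}.

Given a constant $c_0$, let $m$ be the largest integer in $[1,c_0n/s]$ with $\mu_m\ge(m+L)/n$, and let $m=0$ if there is none. Set
\[
\gamma^2:=\frac{m+L}n,\qquad \lambda:=16\sqrt{\gamma^2+\mu_{m+1}},
\]
and consider the second-order cone program
\begin{equation}\label{EqCvx}
\fh\in\arg\min_{f\in\Cv\cap\Hil_m^d}\Big\{\frac1{2n}\sum_{i=1}^n(y_i-f(x_i))^2+\lambda\|f\|_{2,1}\Big\}.
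\end{equation}

\begin{theorem}\label{ThmCvx}
Suppose that (A) holds. There are constants $c_0\in(0,1)$ and $C$, depending only on $\kappa$, such that if $sL\le c_0n$, then for every $f^*\in\F$ the estimator~\eqref{EqCvx} satisfies
\[
\E\|\fh-f^*\|_2^2\le Cs\min\Big\{\mu_1,\ \omega_n+\frac Ln+\mu_{\lceil c_0n/s\rceil}\Big\}.
\]
\end{theorem}

\paragraph{Remark.} Condition (A2) cannot be dropped. Appendix~\ref{AppEx} gives a kernel with $\mu_k\asymp k^{-2\alpha}$ and a design for which (A1) holds with $\kappa=1$, yet $\MM(P)\gtrsim s^2/n$ for all $s\le n$. For general bounded kernels, therefore, even exact orthogonality of the components does not substitute for independence.

\subsection{The minimax risk for all sparsity levels}

For real $t>0$, define $\omega_t$ by the same formula as $\omega_n$, and set
\[
R(t):=\min\Big\{s\mu_1,\ \ s\omega_t+\big(1+s\mu_{\lceil t/s\rceil}\big)e^{sL/t}-1\Big\}.
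\]
This function is non-increasing, and the bound in Theorem~\ref{ThmCvx} is at most $CR(c_0n)$.

\begin{theorem}\label{ThmAll}
\begin{enumerate}
\item[(a)] For independent covariates, all $(Q,K)$ and all $(n,d,s)$,
\[
c\,R(20n)\le\MM(Q^d)\le C\,R(cn),
\]
where $c$ and $C$ are universal.
\item[(b)] If $P$ satisfies (A1) and $sL\le n$, then $\MM(P)\ge c\kappa^2R(20n)$.
\end{enumerate}
\end{theorem}

Part (b) shows that the program~\eqref{EqCvx} is optimal, in the same sense as in (a), for each design satisfying (A). Evaluating $R$ for polynomially decaying eigenvalues gives the following.

\begin{corollary}\label{CorSob}
Suppose that $\mu_k\asymp k^{-2\alpha}$ with $\alpha>1/2$. If $sL\le n$, then
\[
\MM(Q^d)\asymp\frac{s\log(ed/s)}n+s\,n^{-\frac{2\alpha}{2\alpha+1}}+s\Big(\frac sn\Big)^{2\alpha}.
\]
If $sL>n$, then $\MM(Q^d)$ lies between constant multiples of $\min\{s,(1+s(s/n)^{2\alpha})e^{\theta sL/n}\}$ for two universal values of $\theta>0$.
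\end{corollary}

The third term exceeds the second when $s>n^{2\alpha/(2\alpha+1)}$. It arises because $n$ samples cannot determine more than about $n/s$ coefficients per component, even without noise.

\subsection{Comparison with earlier work}

\paragraph{Independent covariates.} Theorem~\ref{ThmCvx} sharpens the $L^2(P)$ rate in Theorem 1 of RWY by replacing $\log d$ with $\log(ed/s)$ and $\nu_n^2$ with $\omega_n\le2\nu_n^2$. Its last term is negligible when $s\omega_n$ is below a small constant. Indeed, in that case $\omega_n<c_0/s$, so the minimizer $m$ defining $\omega_n$ is less than $c_0n/s$, and $\mu_{\lceil c_0n/s\rceil}\le\omega_n$.

The arXiv version of the RWY theorem places no upper limit on $s$, but one is needed. For $s=n$ and $d=4n$ it gives an error of order $n^{1/(2\alpha+1)}$ with overwhelming probability, whereas Corollary~\ref{CorSob} gives a minimax risk of order $n$. Their proof uses $s\nu_n^2+s\log d/n\lesssim1$ when it bounds a fourth moment.

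Rates with $\log(d/s)$ were known in white noise and on a lattice~\cite{DIT,AL}. For convex methods in linear regression they were obtained by Bellec, Lecu\'e and Tsybakov~\cite{BLT}, whose idea we adapt in Lemma~\ref{LemMult}. Exponential growth in $sL/n$ was discovered by Verzelen~\cite{Ver} for linear regression with Gaussian design. Theorem~\ref{ThmAll} shows that it occurs for every bounded kernel, and that it multiplies the truncation error.

\paragraph{Dependent covariates.} Koltchinskii and Yuan~\cite{KY} assume a global bound on the regression function, and their rates involve geometric parameters of the design. Suzuki and Sugiyama~\cite{SS} assume incoherence, and Yuan and Zhou~\cite{YZ} study $\ell_q$-balls of components.

The closest result is that of Tan and Zhang~\cite{TZ}. For Sobolev spaces they obtain the RWY rate under a population compatibility condition. When $\log d\le n^{1/(2\alpha+1)}$, they require $s\sqrt{\log(nd)}=o(n^{\alpha/(2\alpha+1)})$. Theorem~\ref{ThmFree} needs neither compatibility nor a growth condition. Theorem~\ref{ThmCvx} assumes more about the design than they do, but allows $s$ up to order $n/L$. On the other hand, their estimator adapts to $s$, does not use eigenfunctions, and covers non-Hilbert classes. Ferrere, Gamboa and Loubes~\cite{FGL} recently treated non-sparse additive models whose joint density is bounded above and below, for $d\log n=o(n^{2\alpha/(2\alpha+1)})$.

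\paragraph{Techniques.} Recursion~\eqref{EqAlg} is a group version of the $p$-norm algorithm~\cite{Gen,KST}, and Lemma~\ref{LemOnline} is the filtering inequality of Kivinen, Warmuth and Hassibi~\cite{KWH} in this setting. Foster, Han, Qian and Rakhlin~\cite{FHQR} study online learners driven by offline estimators. With their adversarial covariates, the offline and online costs multiply. Here exchangeability makes the two costs add. The pairing of a forward and a reverse martingale is taken from Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy~\cite{ACSZ}. Lemma~\ref{LemIso} follows the approach of Mendelson~\cite{Men}.

\section{Proofs}\label{SecProofs}

We use Bernstein's and Bousquet's inequalities, symmetrization and contraction in their standard forms~\cite{BLM}.

\subsection{Proof of Theorem~\ref{ThmFree}}

The argument rests on two lemmas. The first bounds the in-sample error $e_t:=\|\ft_t-f^*\|_t^2$, and is proved in Appendix~\ref{AppIn}.

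\begin{lemma}\label{LemIn}
For every design and every $t\in I$, we have $\E\exp(te_t/16)\le e^B$, where $B:=4ns\nu_n^2+2s^2L$.
\end{lemma}

The second is deterministic.

\begin{lemma}\label{LemOnline}
For any points $x_t$ and any labels $z_t$, recursion~\eqref{EqAlg} satisfies
\[
\sum_{t\in I}(g_t(x_t)-f^*(x_t))^2\le\sum_{t\in I}(z_t-f^*(x_t))^2+e^2s^2L .
\]
\end{lemma}

\begin{proof}
For $1<p\le2$, the function $\frac12\|\cdot\|^2$ on $L^p$ is $(p-1)$-strongly convex~\cite{BCL}. The space $(\Hil^d,\|\cdot\|_{\Hil,p})$ embeds isometrically in $L^p$ by means of Gaussian variables. Hence $\frac12\|\cdot\|_{\Hil,p}^2$ is $(1/L)$-strongly convex.

Let $\Psi(v)$ be the maximum value in~\eqref{EqAlg}, viewed as a function of $v_t=v$. By strong convexity and H\"older's inequality,
\[
\Psi(v_t+h)\le\Psi(v_t)+\sup_g\Big\{\langle g,h\rangle-\frac{\|g-g_t\|_{\Hil,p}^2}{2L}\Big\}
\le\Psi(v_t)+\langle g_t,h\rangle+\frac L2\|h\|_{\Hil,q}^2 .
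\]
Put $D_t:=\Psi(v_t)-\langle f^*,v_t\rangle$, $a:=z_t-g_t(x_t)$ and $b:=g_t(x_t)-f^*(x_t)$. Since $\|k_t\|_{\Hil,q}^2\le d^{2/q}$, the choice of $\eta$ gives
\[
D_{t+1}-D_t\le\eta ab+\frac\eta2a^2=\frac\eta2\big\{(a+b)^2-b^2\big\}.
\]
The initial value of $D_t$ is zero. Because $f^*\in\Cv$, we always have $D_t\ge-\frac12\|f^*\|_{\Hil,p}^2\ge-\frac12s^{2/p}$. Sum over $t$, and note that $s^{2/p}/\eta=s^2L(d/s)^{2/q}\le e^2s^2L$.
\end{proof}

\subsubsection{Controlling the denoised labels}

Each $t\in I$ satisfies $t\ge|I|$, so $\sum_{t\in I}e_t\le|I|^{-1}\sum_{t\in I}te_t$. By Lemma~\ref{LemIn} and the inequalities of Jensen and Markov,
\begin{equation}\label{EqOne}
\sum_{t\in I}e_t\le16(B+u)
\end{equation}
with probability at least $1-e^{-u}$.

Let $\mathcal G_t$ be the $\sigma$-field of events invariant under permutations of the first $t$ observations. These fields decrease in $t$. The variable $b_t:=(z_t-f^*(x_t))^2/(4s^2)$ lies in $[0,1]$ and is $\mathcal G_{t-1}$-measurable. By the symmetry of $\ft_t$ and exchangeability,
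\[
\E[b_t\mid\mathcal G_t]=\bar b_t:=e_t/(4s^2).
\]
Since $e^x\le1+2x$ on $[0,1]$, we have $\E[e^{b_t-2\bar b_t}\mid\mathcal G_t]\le1$. Conditioning successively on $\mathcal G_t$, starting from the smallest $t\in I$, yields $\E\exp\sum_{t\in I}(b_t-2\bar b_t)\le1$. Hence, with probability at least $1-e^{-u}$,
\begin{equation}\label{EqTwo}
\sum_{t\in I}(z_t-f^*(x_t))^2\le2\sum_{t\in I}e_t+4s^2u .
\end{equation}

\subsubsection{Passing to the population norm}

The function $g_t$ depends only on the first $t-1$ observations. Given these, the variable $a_t:=(g_t(x_t)-f^*(x_t))^2/(4s^2)\in[0,1]$ has mean $\bar a_t:=\|g_t-f^*\|_2^2/(4s^2)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we obtain $\E\exp\sum_{t\in I}(\bar a_t/2-a_t)\le1$. Hence, with probability at least $1-e^{-u}$,
\begin{equation}\label{EqThree}
\sum_{t\in I}\|g_t-f^*\|_2^2\le2\sum_{t\in I}(g_t(x_t)-f^*(x_t))^2+8s^2u .
\end{equation}
Combining~\eqref{EqOne}--\eqref{EqThree} with Lemma~\ref{LemOnline} and convexity gives
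\[
\frac n2\|\fh-f^*\|_2^2\le64(B+u)+16s^2u+2e^2s^2L,
\]
which proves the theorem.\qed

\subsection{Proof of Theorem~\ref{ThmLow}}

\subsubsection{The smoothing term}

\begin{lemma}\label{LemVT}
If (A1) holds, then $\MM(P)\ge c\kappa s\omega_n$. Moreover, $\MM(P)\ge c\kappa s\mu_m$ for every integer $m\ge2n/s$.
\end{lemma}

\begin{proof}
Fix $m$ with $\mu_m>0$, and put $a^2=\mu_m/m$ and $D=sm$. Consider
\[
f_\theta=\sum_{j\le s}\sum_{k\le m}\theta_{jk}\phi_k(x_j),
\]
where the $\theta_{jk}$ are independent with density $a^{-1}\cos^2(\pi\theta/2a)$ on $[-a,a]$. Then $f_\theta\in\F$, and each coordinate of the prior has Fisher information $J=\pi^2m/\mu_m$.

Project any estimator in $L^2(P)$ onto the span of these $D$ basis functions. By (A1), its loss is at least $\kappa|\widehat\theta-\theta|^2$, where $\widehat\theta$ is the coefficient vector of the projection. Let $\Phi$ be the $n\times D$ design matrix. The van Trees inequality~\cite{GL}, applied conditionally on $\Phi$, gives
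\begin{equation}\label{EqVT}
\E|\widehat\theta-\theta|^2\ge\E\tr(\Phi^\top\Phi+JI_D)^{-1}
\ge\max\Big\{\frac D{n+J},\ \frac{D-\E\operatorname{rank}\Phi}J\Big\}.
\end{equation}
The first bound in the maximum uses Jensen's inequality and $\E\tr\Phi^\top\Phi=nD$.

If $m\ge2n/s$, the second bound is at least $s\mu_m/(2\pi^2)$. The first is at least $cs\min\{m/n,\mu_m\}$. Let $m_0$ be the first index with $\mu_{m_0}<m_0/n$. Then
\[
\omega_n\le\frac{m_0-1}n+\mu_{m_0}\le2\max_{m\ge1}\min\{m/n,\mu_m\},
\]
which completes the proof.
\end{proof}

Applied to $Q^d$, the lemma gives the first term in Theorem~\ref{ThmLow}. If $d<16$, it also gives the second term, since then $s^2L\le C$ and $\omega_n\ge\mu_1/n$.

\subsubsection{The selection term}

Suppose $d\ge16$. Put $b=\min\{s,\lfloor d/16\rfloor\}\ge s/32$ and $M=\lfloor d/b\rfloor$. Then $M\ge\max\{16,d/(2s)\}$, so $\log M\ge L/2$. Let $\epsilon=\min\{1,\log M/(4n)\}$.

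Draw $V,V'$ independently from $Q$. With probability $1-\epsilon$, set $U_1=\dots=U_M=V$. Otherwise, let each $U_l$ equal $V$ or $V'$ according to independent fair coins. Form $M$ disjoint groups of $b$ coordinates, and set all coordinates in group $l$ equal to $U_l$. Draw any remaining coordinates independently from $Q$. This defines a design.

Let $f^l$ be the sum of $\sqrt{\mu_1}\phi_1(x_j)$ over group $l$. Then $f^l\in\F$, and $\|f^l-f^{l'}\|_2^2=\epsilon b^2\mu_1$ for $l\ne l'$.

Choose $l$ uniformly at random. Condition on the noise and on all the variables used to generate the design, which are independent of $l$. Each response is then constant in $l$, unless the coins were used for that sample, in which case it takes at most two values. So the mutual information between $l$ and the data is at most $n\epsilon\log2\le\frac14\log M$. By Fano's inequality, every test for $l$ errs with probability at least $1/2$. Therefore
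\[
\MM(P)\ge\epsilon b^2\mu_1/8\ge c\mu_1s^2\min(1,L/n).\qquad\qed
\]

\subsection{Proof of Theorem~\ref{ThmCvx}}

In this proof, constants may depend on $\kappa$. The loss is always at most $4s\mu_1/\kappa$, so only the second bound in the minimum needs proof. Put $\beta^2:=s(\gamma^2+\mu_{m+1})$. Note that $\sqrt s\lambda=16\beta$ and $s\gamma^2\le2c_0$.

By the maximality of $m$, either $\mu_{m+1}\le2\gamma^2$ or $m+1\ge\lceil c_0n/s\rceil$. Also $m/n\le\omega_n$, because $\mu_{m'+1}\ge\mu_m\ge m/n$ for every $m'<m$. It therefore suffices to show that the risk is at most $C\beta^2$. This is immediate if $m=0$, so assume $m\ge1$. The next two lemmas are proved in Appendix~\ref{AppIso}.

\begin{lemma}\label{LemMult}
Let $\xi_i$ be i.i.d.\ standard normal or Rademacher variables, independent of the design. There is a random variable $W\ge0$ with $\E W^2\le48s\gamma^2$ such that
\[
|P_n\xi g|\le8\gamma\|g\|_{2,1}+W\|g\|_{2,2}\qquad\text{for all }g\in\Hil_m^d .
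\]
\end{lemma}

\begin{lemma}\label{LemIso}
There are constants $a,c,C_1>0$, depending only on $\kappa$, with the following property. For each $r\in[C_1\sqrt s\gamma,1]$, with probability at least $1-e^{-cnr^2}$, every $g\in\Hil_m^d$ with
\[
\max_j\|g_j\|_\Hil\le2,\qquad\|g\|_{2,2}=r,\qquad\gamma\|g\|_{2,1}\le ar^2
\]
satisfies $\|g\|_n^2\ge\kappa r^2/4$.
\end{lemma}

Let $f^\circ:=(\Pi_mf_j^*)_j$, $h:=f^*-f^\circ$ and $\Delta:=\fh-f^\circ$. Then $\|h\|_2^2\le\beta^2/\kappa$. Suppose that $\|\Delta\|_{2,2}\ge r$, and set $g:=r\Delta/\|\Delta\|_{2,2}$. By convexity, the objective in~\eqref{EqCvx} is no larger at $f^\circ+g$ than at $f^\circ$. Since $f^\circ$ has at most $s$ non-zero components,
\[
\|f^\circ\|_{2,1}-\|f^\circ+g\|_{2,1}\le2\sqrt s\,r-\|g\|_{2,1}.
\]
We obtain the basic inequality
\begin{equation}\label{EqBasic}
\tfrac12\|g\|_n^2+\lambda\|g\|_{2,1}\le P_n(w+h)g+32\beta r .
\end{equation}

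\subsubsection{Large errors}

By (A2), $\E(w+h)^4\le C(1+\beta)^4$. Chebyshev's inequality gives $\|w+h\|_n^2\le C_3(1+\beta)^2$ with probability at least $1-C/n$. On this event, \eqref{EqBasic} implies
\[
\tfrac14\|g\|_n^2+\lambda\|g\|_{2,1}\le C_3(1+\beta)^2+32\beta r .
\]
Take $r=r_1:=C_2(1+\beta)$. Using $\gamma/\lambda\le1/16$ and $\gamma\beta/\lambda=\sqrt s\gamma/16$, we find
\[
\|g/r\|_n^2\le\frac{4C_3}{C_2^2}+\frac{128}{C_2},\qquad
\gamma\|g/r\|_{2,1}\le\frac{C_3(1+\sqrt s\gamma)}{16C_2}+2\sqrt s\gamma .
\]
Choose $C_2\ge1$ large and $c_0$ small, so that the first bound is less than $\kappa/4$, the second is at most $a$, and $C_1\sqrt s\gamma\le1$. Then $g/r$ violates the conclusion of Lemma~\ref{LemIso} at radius one. Hence $\Prob[\|\Delta\|_{2,2}\ge r_1]\le C/n$. Since $\|\Delta\|_{2,2}^2\le4s$ and $s/n\le\beta^2$,
\begin{equation}\label{EqCrude}
\E\|\Delta\|_{2,2}^2\le\E\min\{\|\Delta\|_{2,2}^2,r_1^2\}+C\beta^2 .
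\end{equation}
If $\beta\ge1$, the right-hand side is at most $C\beta^2$.

\subsubsection{Small errors}

Suppose now that $\beta<1$, so that $r_1\le2C_2$. Apply Lemma~\ref{LemMult} with $\xi=w$ in~\eqref{EqBasic}, and use $\lambda\ge16\gamma$. This gives
\[
\tfrac14\|g\|_n^2+8\gamma\|g\|_{2,1}\le U^2+Ur,\qquad U:=\|h\|_n+W+32\beta,
\]
where $\E U^2\le C\beta^2$. If $r\in[C_1\beta,1]$ and $U\le a'r$ for a small constant $a'$, then $g$ violates the conclusion of Lemma~\ref{LemIso}. For such $r$ we therefore have
\[
\Prob[\|\Delta\|_{2,2}\ge r]\le\Prob[U>a'r]+e^{-cnr^2}.
\]
Integration gives $\E\min\{\|\Delta\|_{2,2}^2,1\}\le C(\beta^2+1/n)\le C\beta^2$. By~\eqref{EqCrude}, $\E\|\Delta\|_{2,2}^2\le C\beta^2$ in this case too. Finally, $\|\fh-f^*\|_2^2\le\kappa^{-1}(\|\Delta\|_{2,2}^2+s\mu_{m+1})$.\qed

\subsection{Proof of Theorem~\ref{ThmAll}}

Throughout, let $T:=sL/n$.

\subsubsection{Upper bound}

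Let $c_0$ be the constant of Theorem~\ref{ThmCvx} for $\kappa=1/4$, and put $c=\min\{c_0,1/32\}$. If $T\le c_0$, that theorem gives the claim. If $n<32s$, then $R(cn)=s\mu_1$, which the zero estimator attains.

In the remaining case, let $m=\lfloor n/(32s)\rfloor$, and let $\fh$ be a least-squares estimator over $\F\cap\Hil_m^d$. Define $f^\circ$, $h$ and $\Delta$ as above, and set $\sigma^2:=1+s\mu_{m+1}$. Since $\E(w+h)^2\le\sigma^2$ and $\E(w+h)^4\le C\sigma^4$, we have $\|w+h\|_n^2\le2\sigma^2$ with probability at least $1-C/n$. On this event $\|\Delta\|_n^2\le8\sigma^2$, so that
\begin{equation}\label{EqHalf}
|\Delta(x_i)|\le4\sigma\quad\text{for at least $n/2$ indices }i .
\end{equation}
The following lemma, proved in Appendix~\ref{AppVC}, shows that this forces $\Delta$ to be small.

\begin{lemma}\label{LemVC}
Let $\mathcal V$ be a linear space of functions of dimension at most $n/16$, and let $b>0$ and $\delta\in(0,1/5]$. Consider the sets $\{|g|\le b\}$, $g\in\mathcal V$, that have probability at most $\delta$. The probability that one of them contains at least $n/2$ sample points is at most $(C\delta^{3/8})^n$.
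\end{lemma}

Suppose that $g$ has independent centered components bounded by $2$. Then $\sum_j\E|g_j|^3\le2\|g\|_2^2$, and the Berry--Esseen theorem gives $P(|g|\le4\sigma)\le C\sigma/\|g\|_2$.

The function $\Delta$ has this form, and it belongs to one of at most $\binom ds\le e^{nT}$ linear spaces of dimension at most $2sm\le n/16$. Apply Lemma~\ref{LemVC} to each space with $b=4\sigma$ and $\delta=c'e^{-3T}$, where $c'$ is a small constant. By the union bound, outside an event of probability $e^{-n}$, \eqref{EqHalf} implies $\|\Delta\|_2\le C\sigma e^{3T}$.

The loss never exceeds $4s\mu_1$, and $s\le n$. Therefore
\[
\E\|\fh-f^*\|_2^2\le C\min\{s\mu_1,\sigma^2e^{6T}\}.
\]
Since $T>c_0$, we have $\sigma^2e^{6T}\le C(\sigma^2e^{6T}-1)$. Since also $m+1\ge\lceil cn/s\rceil$, the risk is at most $CR(cn)$.

\subsubsection{Lower bounds}

Let $m=\lceil6n/s\rceil$ and $\zeta:=s\mu_m$. Then
\[
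R(20n)\le s\omega_n+\zeta+\min\big\{s\mu_1,\ (1+\zeta)(e^{T/20}-1)\big\}.
\]
Lemma~\ref{LemVT} accounts for the first two terms. If $s>2n$, it also gives $\MM(P)\ge c\kappa s\mu_1$, so we may assume $s\le2n$.

Set aside $s_0=\lfloor s/2\rfloor$ coordinates. From the others, form $k=\lceil s/2\rceil$ disjoint groups of size $b=\lfloor(d-s_0)/k\rfloor\ge\lfloor d/s\rfloor$. Since $2b\ge\max\{2,d/s\}$, we have $k\log(2b)\ge sL/6$. In each group $l$, choose a coordinate $j_l$ and a sign $\epsilon_l$ uniformly and independently, and denote all these choices by $V$. For $r^2\le k\mu_1$, put
\[
f_V:=\frac r{\sqrt k}\sum_{l=1}^k\epsilon_l\phi_1(x_{j_l}).
\]
Take $f^*=f_V+g$, where $g$ is independent of $V$ and supported on the reserved coordinates, with components in the unit ball. Then $f^*\in\F$.

Let $\mathcal I$ be the mutual information between $V$ and the data. We claim that
\begin{equation}\label{EqFano}
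\mathcal I\le sL/20\quad\Longrightarrow\quad\MM(P)\ge\kappa r^2/16 .
\end{equation}
To see this, project the estimator as in Lemma~\ref{LemVT}, and decode $(j_l,\epsilon_l)$ in each group by nearest neighbor. An error in one group contributes at least $r^2/(2k)$ to the squared coefficient error. Let $\bar p$ be the average error probability over the groups. Fano's inequality and the independence of the groups give
\[
\log(2b)-\mathcal I/k\le H(\bar p)+\bar p\log(2b),
\]
where $H$ is the binary entropy. Since $H(1/8)<0.55\log2$, the inequality $\bar p<1/8$ would force $\mathcal I>0.3\,k\log(2b)\ge sL/20$. Hence $\bar p\ge1/8$, and~\eqref{EqFano} follows.

First take $g=0$. Gaussian variables maximize entropy at a given variance, so $\mathcal I\le\frac n2\log(1+r^2/\kappa)$. Choosing $r^2=\min\{k\mu_1,\kappa(e^{T/10}-1)\}$ yields
\[
\MM(P)\ge c\kappa^2\min\{s\mu_1,e^{T/10}-1\}.
\]
If $T\le200$ or $\zeta\le1$, then $(1+\zeta)(e^{T/20}-1)\le2(e^{T/20}-1)+e^{10}\zeta$. This proves part (b), and also part (a) in these cases.

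It remains to treat $P=Q^d$ with $T>200$ and $\zeta>1$, which implies $s\ge2$. We now let $g$ act as additional noise. On each reserved coordinate, give $g$ independent coefficients on $\phi_1,\dots,\phi_m$, uniform on $[-a,a]$ with $a^2=\mu_m/m$. Put $\zeta_0:=s_0\mu_m\ge\zeta/3$. The next lemma is proved in Appendix~\ref{AppEnt}.

\begin{lemma}\label{LemEnt}
The conditional differential entropy of $(g(x_i)+w_i)_{i\le n}$ given the design is at least $\frac n2\log(2\pi e(1+\zeta_0))-5n$.
\end{lemma}

Since $\E y_i^2\le1+\zeta_0+r^2$, the lemma gives
\[
\mathcal I\le\frac n2\log\Big(1+\frac{r^2}{1+\zeta_0}\Big)+5n .
\]
For $r^2=\min\{k\mu_1,(1+\zeta_0)(e^{T/20}-1)\}$, this is at most $sL/40+5n\le sL/20$. An application of~\eqref{EqFano} completes the proof.\qed

\section{Discussion}\label{SecDisc}

We have determined the minimax risk of sparse additive models at both extremes of dependence. The selection cost is $sL/n$ for independent covariates when $sL\le n$, and $s^2L/n$ in the worst case when $L\le n$.

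Several questions remain. The estimator in Theorem~\ref{ThmFree} does not run in polynomial time, nor does the one used for Theorem~\ref{ThmAll} when $sL>c_0n$. For irregular kernels and arbitrary designs, a gap between $\omega_n$ and $\nu_n^2$ remains. All our estimators use $s$, and those in Theorems~\ref{ThmCvx} and~\ref{ThmAll} also use the eigenvalues and eigenfunctions. Finally, it would be interesting to interpolate between the two extremes with sharp dependence on the design, for instance when the covariates form independent blocks of growing size.

\appendix

\section{Proof of Lemma~\ref{LemIn}}\label{AppIn}

Let $m$ attain the minimum defining $\nu_n^2$, so that $m\le n\nu_n^2$ and $\tau_m\le n\nu_n^4$. Put $\rho=\nu_n^2+s/t$. For each set $S$ of size $s$, let $J=S\cup S^*$. Let $G_J$ be the $t\times t$ matrix with entries $t^{-1}\sum_{j\in J}K(x_{ij},x_{lj})$, and let $M_J=G_J(G_J+\rho I_t)^{-1}$.

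The sampling operator $\mathsf Sg=t^{-1/2}(g(x_i))_{i\le t}$ on $\Hil^J$ satisfies $\mathsf S\mathsf S^*=G_J$. The Cauchy--Schwarz inequality for the quadratic form $\mathsf S^*\mathsf S+\rho$ gives
\[
\Big(\frac1t\sum_{i\le t}w_ig(x_i)\Big)^2\le\frac{w^\top M_Jw}t\big(\|g\|_t^2+\rho\|g\|_{\Hil,2}^2\big)
\qquad\text{for }g\in\Hil^J .
\]
The error $g=\ft_t-f^*$ lies in one of these spaces. It satisfies $\|g\|_{\Hil,2}^2\le4s$ and $e_t\le\frac2t\sum_{i\le t}w_ig(x_i)$. With $Z^2:=\max_Jw^\top M_Jw/t$, we obtain $e_t\le2Z(e_t+4s\rho)^{1/2}$, and hence
\begin{equation}\label{EqIn}
e_t\le4Z^2+4s\rho .
\end{equation}

The eigenvalues of $M_J$ lie in $[0,1]$, so
\[
\E_w\exp(w^\top M_Jw/4)=\det(I_t-M_J/2)^{-1/2}\le\exp(\tr M_J/2).
\]
Split $K$ into the kernel of $\Hil_m$ and a remainder $K'$. Then $0\le K'(x,x)\le1$ and $\E_QK'(x,x)=\tau_m$. The first part contributes a matrix of rank at most $2sm$ to $G_J$. By Weyl's inequality,
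\[
\frac12\tr M_J\le sm+\sum_{i\le t}U_i,\qquad U_i:=\frac1{2t\rho}\sum_{j\in J}K'(x_{ij},x_{ij}).
\]
The $U_i$ are independent, and they lie in $[0,1]$ because $t\rho\ge s$. Their means depend only on the marginals, and sum to at most $s\tau_m/\rho\le ns\nu_n^2$. Using $e^x\le1+2x$ on $[0,1]$, we get $\E\exp(\tr M_J/2)\le\exp(3ns\nu_n^2)$. There are at most $e^{sL}$ sets $J$, so~\eqref{EqIn} gives
\[
\E\exp(te_t/16)\le\exp\big(ts\rho/4+sL+3ns\nu_n^2\big)\le e^B.\qquad\qed
\]

\section{Proofs of Lemmas~\ref{LemMult} and~\ref{LemIso}}\label{AppIso}

\begin{proof}[Proof of Lemma~\ref{LemMult}]
Let $\phi=(\phi_1,\dots,\phi_m)$ and $Z_j=|n^{-1}\sum_i\xi_i\phi(x_{ij})|$. For a unit vector $\theta\in\mathbb R^m$, the function $\langle\theta,\phi\rangle$ has second moment one and is bounded by $\mu_m^{-1/2}\le1/\gamma$. Hence $\E|\xi\langle\theta,\phi\rangle|^k\le\frac{k!}2\gamma^{2-k}$ for $k\ge2$.

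Apply Bernstein's inequality on a $1/2$-net of the sphere with at most $5^m\le e^{2m}$ points. For $v\ge0$ and $x=2m+L+v$, this gives
\[
\Prob\Big[Z_j>2\sqrt{2x/n}+2x/(n\gamma)\Big]\le e^{-L-v}.
\]
Since $x\le n\gamma^2(2+v)$, we conclude that $\Prob[Z_j>8\gamma(1+v)]\le e^{-L-v}$. Define $W^2:=\sum_j(Z_j-8\gamma)_+^2$. Then $\E W^2\le128\gamma^2de^{-L}\le48s\gamma^2$. The claim follows from $|P_n\xi g|\le\sum_jZ_j\|g_j\|_{L^2(Q)}$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemIso}]
The function $\chi(x)=\min\{x^2,\kappa^{-2}\}$ is $(2/\kappa)$-Lipschitz and satisfies $\chi(x)\ge x^2-\kappa^2x^4/4$. For $g$ in the stated class, $\|g\|_2^2\le1/\kappa$, so (A2) gives $\E g^4\le2\kappa^{-2}\|g\|_2^2$. Consequently $\E\chi(g)\ge\|g\|_2^2/2\ge\kappa r^2/2$.

Let $Z$ be the supremum of $(P-P_n)\chi(g)$ over the class. Symmetrization, contraction and Lemma~\ref{LemMult} give
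\[
\E Z\le C\kappa^{-1}(8ar^2+7\sqrt s\gamma r)\le\kappa r^2/16
\]
for $a$ small and $C_1$ large. The functions $\chi(g)$ are bounded by $\kappa^{-2}$ and have variance at most $\kappa^{-3}r^2$. By Bousquet's inequality, $Z\le\kappa r^2/4$ with probability at least $1-e^{-cnr^2}$. On this event $\|g\|_n^2\ge P_n\chi(g)\ge\kappa r^2/4$.
\end{proof}

\section{Proof of Lemma~\ref{LemVC}}\label{AppVC}

We use the symmetrization of Vapnik and Chervonenkis~\cite{VC} with a large second sample. Draw $\lceil n/\delta\rceil$ further points, so that the total number $N$ of points lies in $[n/\delta,3n/\delta]$. Suppose that one of the sets contains at least $n/2$ of the original points. By Markov's inequality, with conditional probability at least $1/2$ it contains at most $4n$ new points, and hence at most $5n$ points in all.

Each of the families $\{g\le b\}$ and $\{g\ge-b\}$, $g\in\mathcal V$, has VC dimension at most $n/16$. By Sauer's lemma, their intersections cut out at most $(16eN/n)^{n/8}\le(48e/\delta)^{n/8}$ subsets of the $N$ points.

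Fix one such subset of size at most $5n$, and permute the $N$ points at random. The probability that the subset occupies at least $n/2$ of the first $n$ positions is at most $2^n(5n/N)^{\lceil n/2\rceil}\le2^n(5\delta)^{n/2}$. The probability in the lemma is therefore at most
\[
2\,(48e/\delta)^{n/8}\,2^n(5\delta)^{n/2}\le(C\delta^{3/8})^n.\qquad\qed
\]

\section{Proof of Lemma~\ref{LemEnt}}\label{AppEnt}

Write $(g(x_i))_{i\le n}=\Phi\theta$, where $\theta$ is uniform on $[-a,a]^D$ and $D=s_0m$. Since $2\le s\le2n$, we have $2n\le D\le4n$. Each coordinate of $\theta$ has variance $v=a^2/3$.

Fix $\Phi$, and let $\mathsf h$ denote differential entropy. We have $\mathsf h(\theta)=\frac D2\log(12v)$. The best linear estimate of $\theta$ from $\Phi\theta+w$ has error covariance $(v^{-1}I_D+\Phi^\top\Phi)^{-1}$. The Gaussian bound on the conditional entropy of $\theta$ then gives
\begin{align*}
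\mathsf h(\Phi\theta+w)-\mathsf h(w)&=\mathsf h(\theta)-\mathsf h(\theta\mid\Phi\theta+w)\\
&\ge\frac12\log\det(I_n+v\Phi\Phi^\top)-\frac D2\log\frac{\pi e}6 .
\end{align*}
The subtracted term is at most $n$.

Let $Z_i$ be the $i$th row of $a\Phi$, and let $\delta_i$ be its distance from the span of the earlier rows. Taking successive Schur complements shows that
\[
\log\det(I_n+v\Phi\Phi^\top)\ge\sum_i\log(1+\delta_i^2/3).
\]
Condition on the earlier rows. Then $\delta_i^2=Z_i^\top\Pi Z_i$ for a fixed projection $\Pi$ of rank at least $D/2$. The vector $Z_i$ has covariance $a^2I_D$, with $Da^2=\zeta_0$. It consists of $s_0$ independent centered blocks $Z_i^{(j)}$, each of norm at most one. Thus $\E\delta_i^2\ge\zeta_0/2$. The diagonal and off-diagonal block terms of the quadratic form are uncorrelated, so
\[
\operatorname{Var}(\delta_i^2)\le\sum_j\E|Z_i^{(j)}|^4+2a^4\|\Pi\|_F^2\le\zeta_0+2a^4D\le3\zeta_0 .
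\]
By Chebyshev's inequality, $\Prob[\delta_i^2<\zeta_0/4]\le48/\zeta_0$. Therefore
\[
\E\log(1+\delta_i^2/3)\ge(1-48/\zeta_0)\log(1+\zeta_0/12)\ge\log(1+\zeta_0)-7 .
\]
Summing over $i$ and using $\mathsf h(w)=\frac n2\log(2\pi e)$ proves the lemma.\qed

\section{Two examples concerning condition (A)}\label{AppEx}

\paragraph{Gaussian copulas.} Let each covariate be a function of the corresponding coordinate of $Z\sim N(0,\Gamma)$, where $\Gamma$ is a correlation matrix with spectrum in $[1/b,b]$. By Schur's product theorem, every entrywise power of $\Gamma$ has spectrum in the same interval. Expanding the components in Hermite polynomials gives (A1) with constant $1/b$, as observed by Guo and Zhang~\cite{GZ}.

For (A2), we use the theorem of Chen, Dafnis and Paouris~\cite{CDP}: if $\Gamma\preceq bI_d$, then $\E\prod_jF_j(Z_j)\le\prod_j(\E F_j(Z_j)^b)^{1/b}$ for non-negative $F_j$. Put $v=\|g\|_{2,2}^2$. Since $|g_j|\le2$, the theorem gives $\E e^{tg}\le e^{bt^2v}$ for $|t|\le1/(2b)$. Choose $t^{-2}=4b^2+bv$. Then
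\[
t^4\E g^4/24\le\E\cosh(tg)-1\le2bt^2v,
\]
so $\E g^4\le48bv(4b^2+bv)$. As $v\le b\|g\|_2^2$, condition (A2) follows.

\paragraph{Orthogonal components.} Let $\mu_k=c_\alpha k^{-2\alpha}$, normalized to sum to one. On the non-zero integers, set $Q(\{k\})=Q(\{-k\})=\mu_k/2$ and $K(x,x')=\operatorname{sign}(xx')\mathbf 1\{|x|=|x'|\}$. This kernel has eigenvalues $\mu_k$, with $\phi_k$ odd and supported on $\{\pm k\}$. Let the covariates be $\epsilon_j|V|$, where $V\sim Q$ and the $\epsilon_j$ are independent random signs. Different components are then orthogonal, so (A1) holds with $\kappa=1$.

For $s\le n$, let $k$ be the first index with $\mu_k\le s/(2n)$, so that $\mu_k\asymp s/n$. Repeat the proof of Lemma~\ref{LemVT} using only $\phi_k$ on each of $s$ coordinates, with $a^2=\mu_k$, $D=s$ and $J=\pi^2/\mu_k$. A row of $\Phi$ vanishes unless $|V|=k$, so $\E\operatorname{rank}\Phi\le s/2$. Inequality~\eqref{EqVT} gives $\MM(P)\ge s\mu_k/(2\pi^2)\gtrsim s^2/n$.

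\end{document}
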